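\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\def\ep{\epsilon}
\def\TT{\mathbb{T}}
\def\mn{\medskip\noindent}
\def\Bin{\mathrm{Bin}}

\begin{document}

\title{The critical value of the threshold $\theta\ge 2$ contact process\\ on random $r$-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee and Durrett showed that the discrete time threshold-$\theta$ contact process on a random $r$-regular graph with $n$ vertices survives for an exponentially long time when $r\ge\theta+2$ and the parameter $p$ is close to 1. We locate the transition exactly when $r\ge5\theta$, and also when $r$ is large and $\theta\le0.61r$. Let $p_c$ be the critical value on the $r$-tree, and let $\rho(p_c)>0$ be the density of the upper invariant measure there. For every $p>p_c$, the process on the random graph started from all 1's keeps density at least $\rho(p_c)$ up to time $e^{\gamma n}$. For every $p<p_c$ it dies out by time $C\log n$. Thus the first order transition on the random graph occurs at the same point as on the tree, with a jump of the same size.
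\end{abstract}

\section{Introduction}

A random regular graph looks locally like a tree, so one expects a particle system on it to persist exactly when the system on the tree does. For the linear contact process this was proved by Mourrat and Valesin (2016) and Lalley and Su (2017). That process is additive and can grow from a single particle. In the threshold-$\theta$ contact process with $\theta\ge2$, a birth needs $\theta$ occupied neighbors. There is no additivity, and on a tree every finite population dies out. Two questions arise.

\mn
Q1. Does the process on the random graph survive for an exponentially long time for \emph{some} $p<1$?

\mn
Q2. Does it do so for \emph{every} $p$ above the critical value of the tree?

\medskip
Fontes and Schonmann (2008) proved that the continuous time process has a discontinuous transition on trees of large degree. Chatterjee and Durrett (2013) answered Q1 for $r\ge\theta+2$, and deduced a discontinuous transition on the $r$-tree. Nam (2019) extended their random graph results to general degree distributions. He also showed that when $r=\theta+1$ the process dies out in polynomial time for all $p<1$. Both survival proofs on random graphs show that a small set of vacant vertices shrinks in one step, and they need $p$ close to 1. We know of no earlier result on Q2, which is the subject of this paper.

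\subsection{Defining the process on the random graph}

Throughout, $\theta\ge2$, $r\ge\theta+1$ and $d=r-1$. Let $G_n$ be uniformly distributed over the simple $r$-regular graphs on $n$ vertices, with $rn$ even, and call its law $\tilde{\mathbb P}$. Given the occupied set $\xi_t$, each vertex with at least $\theta$ neighbors in $\xi_t$ belongs to $\xi_{t+1}$ with probability $p$, independently, and no other vertex does. We write $P_{G_n,p}$ for the law of the process given the graph, and $\xi^1_t$ for the process started with all vertices occupied.

Let $\zeta^1_t$ be the same process on the $r$-regular tree $\TT$, and put
$$
\rho(p)=\lim_{t\to\infty}P_p(\zeta^1_t(x)=1),\qquad p_c=\sup\{p:\rho(p)=0\}.
$$
We use the following results of Chatterjee and Durrett (2013), which are Theorem 2 and Corollaries 1 and 2 in the arXiv version.

\mn
(CD1) For $p<1$ there are $\ep_2,C_2>0$ such that, with $\tilde{\mathbb P}$-probability tending to 1, the process started from any set of size at most $\ep_2n$ is alive at time $C_2\log n$ with probability at most $2n^{-1/6}$.

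\mn
(CD2) If $r\ge\theta+2$, then $p_c<1$ and $\rho$ takes no values in some interval $(0,\ep)$.

\medskip
The function $\rho$ is a decreasing limit of continuous nondecreasing functions, so it is right continuous. Hence (CD2) gives $\rho(p_c)>0$.

\subsection{Main results}

Our hypothesis is expressed through the continuous function
$$
\Lambda(p)=2\sqrt d\;p\max_{0\le m\le d}P(\Bin(m,p)=\theta-1).
$$

\begin{theorem}\label{main}
Suppose $r\ge5\theta$, or more generally that $r\ge\theta+2$ and $\Lambda(p_c)<1$. For each $p\ne p_c$ there are constants $\gamma,C>0$ and sets of graphs ${\cal G}_n$ with $\tilde{\mathbb P}(G_n\in{\cal G}_n)\to1$ such that, uniformly over $G_n\in{\cal G}_n$:

\mn
(a) If $p>p_c$, then for large $n$
$$
P_{G_n,p}\left(\inf_{t\le\exp(\gamma n)}\frac{|\xi^1_t|}{n}<\rho(p_c)\right)\le\exp(-\gamma n).
$$
(b) If $p<p_c$, then $P_{G_n,p}(\xi^1_{\lceil C\log n\rceil}\ne\emptyset)\to0$.
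\end{theorem}

Part (b) follows quickly from (CD1). The new content is (a), which comes from a result that also identifies the density and applies to deterministic graphs. Call a sequence of $r$-regular graphs on $n$ vertices \emph{good} if

\mn
(G1) for each $R$, the ball of radius $R$ is a tree for all but $o(n)$ centers;

\mn
(G2) all but one of the $n$ adjacency eigenvalues have absolute value at most $2\sqrt d+o(1)$.

\begin{theorem}\label{dens}
Suppose $p>p_c$ and $\Lambda(p)<1$. For each $\ep>0$ there are $\gamma,T>0$ such that, for every good sequence and large $n$, with probability at least $1-\exp(-\gamma n)$,
$$
\rho(p-)-\ep\le|\xi^1_t|/n\le\rho(p)+\ep\qquad\hbox{for all }T\le t\le\exp(\gamma n),
$$
and the lower bound also holds for all $t<T$.
\end{theorem}

\noindent
The left limit $\rho(p-)$ equals $\rho(p)$ for all but countably many $p$. Under the hypothesis of Theorem \ref{main}, both tend to $\rho(p_c)$ as $p\downarrow p_c$, so the metastable density jumps by exactly $\rho(p_c)$.

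\subsubsection{The range of the hypothesis}

\begin{proposition}\label{range}
$\Lambda(p_c)<1$ whenever $r\ge5\theta$. For each $\alpha_0<\pi/(\pi+2)=0.611\ldots$, the same is true if $\theta\le\alpha_0r$ and $r$ is large enough.
\end{proposition}

We expect Theorem \ref{main} to hold for all $r\ge\theta+2$, but we have not proved this. For $\theta=2$ the degrees not covered by Proposition \ref{range} are $4\le r\le9$. We do not treat $p=p_c$.

\subsubsection{The case $r=\theta+1$}

Some hypothesis is needed. The next fact and Nam's extinction theorem show that the answer to Q2 is negative when $r=\theta+1$.

\begin{proposition}\label{toom}
If $r=\theta+1$, then $p_c<1$.
\end{proposition}

\noindent
We claim no novelty for this. Stability results of this kind on trees were proved by Ding and Huang (2025) and De Gaspari (2025). For completeness we include a short proof, adapted from the version of Toom's argument due to Berman and Simon and presented by G\'acs (2021).

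\subsection{Inequalities for the deficit}\label{keys}

To state the key estimates we first change variables. Let $U_t(x)$, $t\ge0$, be independent and uniform on $(0,1)$. Given a parameter $p_x$ for each vertex, define the \emph{coins} $\omega_t(x)=1\{U_t(x)\le p_x\}$ and let
\begin{equation}\label{rule}
\eta_{t+1}(x)=1\Bigl\{\sum_{y\sim x}\eta_t(y)\omega_t(y)\ge\theta\Bigr\}.
\end{equation}
Write $\eta^{\sigma,p}$ for this process when $\eta_0=\sigma$ and $p_x\equiv p$. Then $\xi^1_{t+1}=\eta^{1,p}_t\omega_t$ is a realization of the threshold contact process. The rule (\ref{rule}) is increasing in the configuration and in the coins. Processes that we compare are built from the same $U$'s.

Let $({\cal F}_t)$ be a filtration such that $U_s$ is ${\cal F}_t$-measurable for $s<t$ and $U_t$ is independent of ${\cal F}_t$. To \emph{force} $x$ at time $t$ is to overwrite $\eta_t(x)$ by 0 or 1. The decision to force and the value used must be ${\cal F}_t$-measurable. A forced vertex still uses its coin in (\ref{rule}). A \emph{control} is an adapted $\{0,1\}$-valued sequence $b=(b_t)_{t\ge0}$.

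Write $|x-y|$ for distance in $\TT$. For neighbors $u,v$, let $H(u,v)$ be the subtree consisting of $u$ and all vertices closer to $v$ than to $u$. Fix $a<p$ and $\sigma\in\{0,1\}^\TT$. Run two processes on $H(u,v)$, both with $u$ forced to $b_t$ at every time $t$:
$$
R\hbox{ has parameter $a$ and starts from all 1's;}\qquad X\hbox{ has parameter $p$ and starts from }\sigma.
$$
The \emph{deficit} of $\sigma$ is
$$
h_t(v)=h^\sigma_t(v)=\max_{u\sim v}\ \sup_b\ P(R_t(v)=1,\ X_t(v)=0),
$$
where the supremum is over controls. Its analogue on the whole tree is
$$
f_t(v)=P(\eta^{1,a}_t(v)=1,\ \eta^{\sigma,p}_t(v)=0).
$$
Treating the trajectory of $u$ as an external input is an idea from the dynamic cavity method, see Kanoria and Montanari (2011). Let $S_mg(v)=\sum_{w:|w-v|=m}g(w)$.

\begin{proposition}\label{key}
Suppose $p>p_c$ and $\Lambda(p)<1$, and let $\delta>0$ be small enough. There are $a\in[p-4\delta,p)$, $\lambda\in(0,1)$, integers $k$ and $t_1\ge\ell$, constants $C,C_m$, and numbers $K_j\ge0$ with
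$$
K_j=\lambda^j\hbox{ for }j\ge\ell,\qquad rd^{k+1}\sum_{j\ge1}K_j\le1/4,
$$
such that for every $\sigma$
\begin{align}
\max(h_t,f_t)&\le C_m\lambda^t+d^{-m/2}\sum_{j=m}^t\lambda^jS_mh_{t-j}&&(m\ge2),\label{crude}\\
h_t&\le C\lambda^t+\sum_{j=1}^tK_jS_{k+2}h_{t-j}+\Bigl(\sum_{j=1}^{\ell-1}S_{k+2}h_{t-j}\Bigr)^2&&(t\ge t_1).\label{sharp}
\end{align}
Moreover, if $\sigma(T)$ has the law of $\eta^{1,a}_T$ on $\TT$, then
\begin{equation}\label{warm}
\lim_{t\to\infty}\ \sup_T\ Eh^{\sigma(T)}_t(v)=0.
\end{equation}
\end{proposition}

The linear part of (\ref{sharp}) is a contraction in $L^1$, however close $p$ is to $p_c$. On a good graph, (\ref{crude}) bounds the $L^2$ norm of the deficit in terms of its $L^1$ norm, and this controls the quadratic term.

Section \ref{thms} derives the theorems from the propositions. Section \ref{bounds} proves Propositions \ref{range} and \ref{toom}. Sections \ref{lemmas}--\ref{keypf} prove Proposition \ref{key}. We use Harris' inequality and Russo's formula, see Grimmett (1999), and the Efron--Stein and bounded differences inequalities, see Boucheron, Lugosi and Massart (2013).

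\section{Survival above $p_c$, extinction below $p_c$}\label{thms}

\begin{proof}[Proof of Theorem \ref{dens}]
Apply Proposition \ref{key} with $\delta$ so small that $\rho(a)\ge\rho(p-)-\ep/4$. Given a configuration $\sigma$ on $G_n$, lift it to the universal cover $\TT$. Then $h_t(v)$ and $f_t(v)$ depend only on the image of $v$, so they are functions on $G_n$. Using norms with respect to the uniform probability measure on the vertices, put
$$
x_t=\|h_t\|_1,\qquad y_t=\|h_t\|_2.
$$
Since $0\le h_t\le1$, we have $y_t^2\le x_t\le 1$.

On lifted functions, $S_m$ acts as a polynomial $Q_m$ in the adjacency matrix of $G_n$. Here $Q_1(x)=x$, $Q_2(x)=x^2-r$, and $Q_{m+1}(x)=xQ_m(x)-dQ_{m-1}(x)$ for $m\ge2$. Thus $Q_m(r)=rd^{m-1}$ and
$$
Q_m(2\sqrt d\cos\phi)=d^{m/2}\,\frac{\sin((m+1)\phi)-d^{-1}\sin((m-1)\phi)}{\sin\phi},
$$
which has absolute value at most $2md^{m/2}$. Fix $m\ge2$ with $3m\sum_{j\ge m}\lambda^j\le1/4$, and put $M=rd^{m-1}$. By (G2), for large $n$,
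$$
\|S_mg\|_2\le3md^{m/2}\|g\|_2+M\|g\|_1.
$$
Taking the $L^2$ norm of (\ref{crude}) and the $L^1$ norm of (\ref{sharp}) gives, for $t\ge t_1$,
\begin{align*}
y_t&\le C_m\lambda^t+3m\sum_{j=m}^t\lambda^j(y_{t-j}+Mx_{t-j}),\\
x_t&\le C\lambda^t+rd^{k+1}\sum_{j=1}^tK_jx_{t-j}+(\ell rd^{k+1})^2\max_{1\le j<\ell}y_{t-j}^2.
\end{align*}
Let $w_t=\max(y_t,Mx_t)\le M$ and $w_*=1/(4M(\ell rd^{k+1})^2)$. Split the sums at $j=J$. There is a constant $C'$ such that for $t\ge J\ge t_1$,
\begin{equation}\label{half}
\hbox{if }\ \bar w=\max_{1\le j\le J}w_{t-j}\le w_*,\ \hbox{ then }\ w_t\le\bar w/2+C'\lambda^J.
\end{equation}

Fix $J\ge t_1$ with $C'\lambda^J\le w_*/2$, and let $\ep_0=\min(w_*^2,w_*/M)$. By (\ref{warm}) we can choose $T_0$ so that, on the tree,
\begin{equation}\label{T0}
\sum_{t=T_0}^{T_0+J-1}Eh^{\sigma(T)}_t(v)\le\ep_0/4\qquad\hbox{for all }T.
\end{equation}
For $\sigma$ on $G_n$ let $\Phi(\sigma)=\sum_{t=T_0}^{T_0+J-1}x_t$, and call $\sigma$ \emph{safe} if $\Phi(\sigma)\le\ep_0$. The all 1's configuration has $\Phi=0$. The function $\Phi$ is decreasing. Since $h_t(v)$ depends only on the values of $\sigma$ within distance $t$ of $v$, changing one coordinate changes $\Phi$ by at most $C''/n$.

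If $\sigma$ is safe, then $w_t\le w_*$ for $T_0\le t<T_0+J$, and so by (\ref{half}) for all $t\ge T_0$. Using (\ref{half}) again with any $J'\ge J$ gives
$$
w_t\le2^{-i}w_*+2C'\lambda^{J'}\qquad\hbox{for }t\ge T_0+iJ'.
$$
Hence $x_t\to0$, and by (\ref{crude}) also $\|f_t\|_1\to0$, uniformly over safe $\sigma$ and large $n$. Choose $T$ so that
$$
\|f_t\|_1\le\min(\ep/4,\ \ep_0/(4C''))\qquad\hbox{for $t\ge T$ and safe $\sigma$},
$$
and so that $P_p(\zeta^1_T(x)=1)\le\rho(p)+\ep/2$.

Now run the processes on $G_n$ itself. Let $\sigma$ be safe and $T\le t\le2T$, and put $\sigma'=\eta^{\sigma,p}_t$ and $\sigma''=\eta^{1,a}_t$. By (G1) and (\ref{T0}),
$$
E|\sigma''\setminus\sigma'|/n\le\|f_t\|_1+o(1),\qquad E\Phi(\sigma'')\le\ep_0/4+o(1),\qquad aE|\sigma''|/n\ge\rho(a)-o(1),
$$
uniformly in $\sigma$. Since $\Phi(\sigma')\le\Phi(\sigma'\cap\sigma'')\le\Phi(\sigma'')+C''|\sigma''\setminus\sigma'|/n$, it follows that
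$$
E\Phi(\sigma')\le\ep_0/2+o(1),\qquad E|\sigma'\omega_t|/n\ge\rho(p-)-\ep/2-o(1),
$$
where $\omega_t$ has parameter $p$. Both random variables are functions of at most $(2T+1)n$ independent coins, and one coin changes them by $O(1/n)$. By the bounded differences inequality there is a $\gamma'>0$ such that, with probability at least $1-e^{-\gamma'n}$, the configuration $\eta^{\sigma,p}_T$ is safe and $|\eta^{\sigma,p}_t\omega_t|/n\ge\rho(p-)-\ep$ for $T\le t\le2T$.

Apply this at times $0,T,2T,\ldots$, starting from all 1's. The Markov property and a union bound give the lower bound for $T<t\le e^{\gamma n}$ when $\gamma$ is small. For $t\le T$ it follows from $E|\xi^1_t|/n\ge\rho(p)-o(1)$ and bounded differences.

Finally, for $t\ge T$ the variable $|\xi^1_t|$ is stochastically smaller than $|\xi^1_T|$. The latter exceeds $(\rho(p)+\ep)n$ with exponentially small probability, again by bounded differences. One more union bound gives the upper bound.
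\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Friedman (2008) proved that for each $\ep>0$, with probability tending to 1, all eigenvalues of $G_n$ other than the top one have absolute value at most $2\sqrt d+\ep$. Also, the expected number of cycles of each fixed length is bounded. By a diagonal argument there are sets ${\cal G}_n$ of probability tending to 1 such that every sequence chosen from them is good. Theorem \ref{dens} holds uniformly over ${\cal G}_n$, because it applies to the sequence of worst graphs.

For (a), choose $p'\in(p_c,p]$ with $\Lambda(p')<1$. The ratio $\rho(q)/q=\lim_tP(\eta^{1,q}_t(x)=1)$ is nondecreasing in $q$, and $\rho(p_c)>0$. Hence $\rho(p'-)>\rho(p_c)$. Apply Theorem \ref{dens} at $p'$ with $\ep=\rho(p'-)-\rho(p_c)$, and use monotonicity in $p$.

For (b), intersect ${\cal G}_n$ with the set of graphs in (CD1), and choose $T$ with $P_p(\zeta^1_T(x)=1)<\ep_2/2$. By (G1) and bounded differences, $|\xi^1_T|\le\ep_2n$ with probability tending to 1. Now apply (CD1).
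\end{proof}

\section{Upper bounds on $p_c$ and $\Lambda(p_c)$}\label{bounds}

\begin{proof}[Proof of Proposition \ref{range}]
On a rooted tree, let each vertex count only its $d$ children. Their states are independent, so the density satisfies $u_{t+1}=pP(\Bin(d,u_t)\ge\theta)$ with $u_0=1$. Therefore
\begin{equation}\label{pcbd}
p_c\le u/P(\Bin(d,u)\ge\theta)\qquad\hbox{for each }u\in(0,1].
\end{equation}

Put $j=\theta-1$ and $\beta_j=j^je^{-j}/j!\le(2\pi j)^{-1/2}$. The ratio of consecutive terms shows that $P(\Bin(m,p)=j)$ is largest at $m=\lfloor j/p\rfloor$. Since $i!\,e^i/i^{i+1/2}$ decreases in $i$, for $m>j$ we have
$$
P(\Bin(m,p)=j)\le P(\Bin(m,j/m)=j)\le\beta_j\sqrt{m/(m-j)}.
$$
So if $p\le\bar p$ and $\bar m=\lfloor j/\bar p\rfloor>j$, then
\begin{equation}\label{Lbd}
\Lambda(p)^2\le4d\,\bar p^2\beta_j^2\,\bar m/(\bar m-j).
\end{equation}
Suppose now that $d\ge5\theta-1$.

\mn
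{\it Case 1: $\theta\ge10$.} An integer mean of a binomial is also a median, so $u=\theta/d$ in (\ref{pcbd}) allows $\bar p=2\theta/d$. Then $\bar m\ge5j/2-1$, and
$$
\Lambda(p_c)^2\le\frac8\pi\cdot\frac{\theta^2}{(\theta-1)(5\theta-1)}\cdot\frac{5j-2}{3j-2}\le\frac8\pi\cdot\frac{100}{441}\cdot\frac{43}{25}<1.
$$

\mn
{\it Case 2: $2\le\theta\le9$ and $d\ge11$.} For $\theta\le\mu\le d$ we have $P(\Bin(d,\mu/d)\ge\theta)\ge P(\hbox{Poisson}(\mu)\ge\theta)$. This is a limiting case of Theorem 4 of Hoeffding (1956). Taking $u=\mu/d$ in (\ref{pcbd}) gives
\begin{center}
\begin{tabular}{c|cccccccc}
$\theta$&2&3&4&5&6&7&8&9\\
$\mu$&2&3.4&5&6&7&8&9&10\\
$dp_c\le$&3.37&5.15&6.81&8.40&10.02&11.66&13.32&14.99
\end{tabular}
\end{center}
So we may take $\bar p=1.72\,\theta/d$. If $\theta=2$, then $\bar m\ge3$ and the bound (\ref{Lbd}) is below $0.88$. If $\theta\ge3$, then $\bar m\ge5j/2$. The bound is then below $0.93$ for $\theta=3$, and at most $3.14\,\theta^2/((\theta-1)(5\theta-1))<0.89$ for $\theta\ge4$.

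\mn
{\it Case 3: $\theta=2$ and $d\in\{9,10\}$.} For $d=10$, taking $u=0.2$ gives $p_c\le0.321$, and the bound (\ref{Lbd}) is below $0.84$. For $d=9$, taking $u=0.22$ gives $p_c\le0.354$. If $p_c\le1/3$, the bound (\ref{Lbd}) is $6e^{-2}<1$. Otherwise the maximizing $m$ is 2 and $\Lambda(p_c)=12p_c^2(1-p_c)<0.98$.

\medskip
For the second assertion we may assume $r/5\le\theta\le\alpha_0r$. Taking $u=(\theta+\theta^{2/3})/d$ allows $\bar p=(1+o(1))\theta/r$ as $r\to\infty$. Then (\ref{Lbd}) gives $\Lambda(p_c)^2\le(1+o(1))2\theta/(\pi(r-\theta))$, which is less than 1 for large $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{toom}]
A space-time point is vacant in $\zeta^1$ only if its coin has failed or two of its neighbors were vacant one step earlier. Start from a vacant point. From each point reached whose coin has not failed, draw arrows to two such vacant predecessors. This gives a finite graph. An $s$-cluster is a connected component of the part of this graph with times at most $s$, ignoring directions.

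We claim that any two points $(y,s)$ and $(z,s)$ of an $s$-cluster, possibly equal, are joined by a walk in the cluster that, for some $N\ge1$, visits $N$ distinct failed points and has length at most $4(N-1)-|y-z|$.

We use induction on $s$. The claim is trivial if the cluster is a single failed point. Otherwise none of its points at time $s$ has failed, and we can follow arrows to $y',z'$ with $|y'-z'|=|y-z|+2$. Join these by a chain of $m\ge1$ distinct $(s-1)$-clusters, consecutive ones being linked by the two arrows of a point at time $s$. The entry and exit points satisfy $\sum_i|y_i-z_i|\ge|y-z|+2-2(m-1)$. Concatenating the walks given by induction, with $N=\sum_iN_i$, gives length at most
$$
2m+4(N-m)-(|y-z|+4-2m)=4(N-1)-|y-z|.
$$

There are at most $2(4r)^i$ walks of length $i$ from a given point with a marked set of positions. So $P(\zeta^1_t(x)=0)\le\sum_{N\ge1}4(4r)^{4(N-1)}(1-p)^N$, which is less than $1/2$ for $p$ near 1.
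\end{proof}

\section{Estimates for forced processes}\label{lemmas}

From now on $p>p_c$ and $\Lambda(p)<1$, which implies $p<1$. By continuity, for small $\delta$ we have $I=[p-4\delta,p]\subset(p_c,1)$, and there is a $\lambda\in(0,1)$ such that
\begin{equation}\label{dob}
P(\omega_0=1,\ \omega_1+\cdots+\omega_m=\theta-1)\le\lambda/(2\sqrt d)
\end{equation}
whenever $m\le d$ and the $\omega_i$ are independent coins with parameters in $I$. All processes below have parameters in $I$. Let $\varphi_x(y)=d^{-|x-y|/2}$, and note that
\begin{equation}\label{super}
\sum_{z\sim y}\varphi_x(z)\le2\sqrt d\,\varphi_x(y).
\end{equation}

The first lemma is a weighted form of Dobrushin's contraction argument. It shows that a perturbation is forgotten locally, even though the total number of discrepancies may grow.

\begin{lemma}\label{forget}
Let $\eta,\eta'$ be forced processes on a subtree of $\TT$ with the same coins. Let $g_0(y)=P(\eta_0(y)\ne\eta'_0(y))$. For $s\ge1$, let $g_s(y)$ be the probability that the forcing at $(y,s)$ is not the same in the two processes. Then
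$$
P(\eta_t(x)\ne\eta'_t(x))\le\sum_{s=0}^t\ \sum_{y:|x-y|\le t-s}\lambda^{t-s}d^{-|x-y|/2}g_s(y).
$$
\end{lemma}

\begin{proof}
Given ${\cal F}_t$, pass from $\eta_t$ to $\eta'_t$ by changing the neighbors of $x$ one at a time. A change alters the right side of (\ref{rule}) only if that neighbor's coin is 1 and the other terms sum to $\theta-1$. By (\ref{dob}), the conditional probability that the values at $(x,t+1)$ differ before forcing is at most
\begin{equation}\label{onestep}
\frac{\lambda}{2\sqrt d}\sum_{y\sim x}1\{\eta_t(y)\ne\eta'_t(y)\}.
\end{equation}
Identical forcing creates no difference. Now take expectations and iterate. By (\ref{super}), the number of walks of length $j$ from $x$ to $y$ is at most $(2\sqrt d)^jd^{-|x-y|/2}$, and there are none if $|x-y|>j$.
\end{proof}

The next lemma replaces independence for subtrees that interact through their boundaries.

\begin{lemma}\label{product}
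Let $V_1,V_2$ be disjoint sets of vertices. For $i=1,2$, let $E_i(b)$ be an event determined by $b_0,\ldots,b_T$ and finitely many $U_s(x)$ with $x\in V_i$ and $s\le T$. Let $\alpha_i$ be the supremum of $P(E_i(b))$ over controls $b$. Then the supremum is attained, and for any controls $b^1,b^2$,
$$
P(E_1(b^1)\cap E_2(b^2))\le\alpha_1\alpha_2.
$$
\end{lemma}

\begin{proof}
Define functions $M_i^t$ of $(b_s,U_s|_{V_i})_{s<t}$ backwards in time. Let $M_i^{T+1}$ be the indicator of $E_i$. Obtain $M_i^t$ from $M_i^{t+1}$ by integrating over $U_t$ and then maximizing over $b_t\in\{0,1\}$. Along any control $M_i^t$ is a supermartingale, and along the maximizing control it is a martingale. So $M_i^0=\alpha_i$.

Evaluate $M_i^t$ along $b^i$. Given ${\cal F}_t$, the variables $M_1^{t+1}$ and $M_2^{t+1}$ are independent. Hence $M_1^tM_2^t$ is a supermartingale, which gives the inequality.
\end{proof}

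The third lemma is a two-sided version of Theorem 2.38 in Grimmett (1999), proved by the same induction. It applies to events that are not monotone.

\begin{lemma}\label{cube}
Let $\omega^q=(1\{U_i\le q\})_{i\le N}$, with the $U_i$ independent and uniform. Suppose $\nu>1$, $a\le q^\nu$ and $1-p\le(1-q)^\nu$. Then for every ${\cal E}\subset\{0,1\}^N$,
$$
P(\hbox{every $\omega$ with $\omega^a\le\omega\le\omega^p$ lies in }{\cal E})\le P(\omega^q\in{\cal E})^\nu.
$$
\end{lemma}

\begin{proof}
The case $N=0$ is trivial. Let $x$ and $y$ be the probabilities, at parameter $q$, of the sections of ${\cal E}$ with last coordinate 1 and 0. Conditioning on $U_N$ and using induction, the left side is at most
$$
ax^\nu+(1-p)y^\nu+(p-a)\min(x,y)^\nu.
$$
If $x\ge y$, this is at most $y^\nu+(qx)^\nu-(qy)^\nu$. By convexity, that is at most $(y+q(x-y))^\nu=P(\omega^q\in{\cal E})^\nu$. The case $x<y$ is symmetric, with $1-q$ in place of $q$.
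\end{proof}

In $H(u,v)$, the \emph{depth} of $x\ne u$ is $|x-v|$, and $u$ has depth $-1$. Let $T_x$ consist of $x$ and its descendants.

\begin{lemma}\label{branch}
There is an $\alpha>0$ such that the process on $T_v$ alone, started from all 1's, has $P(\eta_t(v)=1)\ge\alpha$ for all $t$.
\end{lemma}

\begin{proof}
We may take all parameters equal to $p'=p-4\delta$. On $\TT$, each vertex has value 1 with probability at least $\rho(p')>0$ at all times. Forcing $u$ to 0 produces the process on $T_v$. By Lemma \ref{forget}, this changes the probability at depth $m$ by at most $d^{-m/2}/(1-\lambda)$. Fix $m$ so that this is at most $\rho(p')/2$.

Let $t\ge m$. By Harris' inequality, all vertices of depth $m$ have value 1 at time $t-m$ with probability at least $(\rho(p')/2)^{d^m}$. If in addition all coins of depth at most $m$ equal 1 at times $t-m,\ldots,t-1$, then $\eta_t(v)=1$, because $d\ge\theta$. For $t<m$ it is enough that these coins equal 1 at all times before $t$.
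\end{proof}

\section{The influence of a distant vertex}\label{distant}

Fix $H=H(u,v)$ and a path $x_{-1}=u$, $x_0=v,\ldots,x_k=z$, with $x_j$ of depth $j$. By \emph{parameters $(q,a)$} we mean parameter $q$ at depths at most $k$, and parameter $a$ at larger depths. Coins of depth greater than $k$ are called \emph{deep}.

Start from all 1's and force $u$ by a control $b$. Let $F_z(b,t)$ be the event that both of the following hold.

\mn
(i) With parameters $(a,a)$ and $z$ always forced to 1, the value at $(v,t)$ is 1.

\mn
(ii) With parameters $(p,a)$ and $z$ always forced to 0, the value at $(v,t)$ is 0.

\medskip
This event does not depend on the $U$'s in $T_z\setminus\{z\}$. There are $d^k$ choices of $z$, and the next bound is small even after summing over them.

\begin{lemma}\label{far}
There is a $c>0$ such that for each large $k$ there are $a\in[p-4\delta,p-3\delta]$ and $t_1$ with
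$$
P(F_z(b,t))\le d^{-k}e^{-ck}\qquad\hbox{for all controls $b$ and all }t\ge t_1.
$$
\end{lemma}

\begin{proof}
Fix an integer $L$ with $\lambda^L\le d^{-2}$. Put $\ell=Lk$, take $t\ge\ell$, and let $W=\{t-\ell+1,\ldots,t\}$.

Let $N$ be the process on $H$ started from all 1's, with $u$ always forced to 1 and no other forcing. For $b\in\{0,1\}^W$ and $e\in\{0,1\}$, let $N^{b,e}$ agree with $N$ up to time $t-\ell$, and have $u$ forced to $b_s$ and $z$ forced to $e$ at times $s\in W$. All these processes lie between $N^{0,0}$ and $N^{1,1}$.

Let $\Gamma(a,t)$ be the probability that, for some $b\in\{0,1\}^W$, we have $N^{b,1}_t(v)=1$ with parameters $(a,a)$ and $N^{b,0}_t(v)=0$ with parameters $(p,a)$. The forcing in these two processes differs from that in (i) and (ii) only at $u$ and $z$, and only up to time $t-\ell$. So Lemma \ref{forget} gives
\begin{equation}\label{trunc}
P(F_z(b,t))\le\Gamma(a,t)+4d^{-2k}/(1-\lambda).
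\end{equation}
Define a set of coin configurations by
$$
{\cal E}=\{N^{b,1}_t(v)=1\hbox{ and }N^{b,0}_t(v)=0\hbox{ for some }b\in\{0,1\}^W\},
$$
where both processes now use the same coins. Let $(q,a)$ range over the square
$$
{\cal Q}=[p-2\delta,p-\delta]\times[p-4\delta,p-3\delta],
$$
and write $P_{q,a}$ for the law of the coins with parameters $(q,a)$. All constants below are uniform in $t$ and in $(q,a)\in{\cal Q}$. Put
$$
D_j=\{s\in W:N^{1,1}_s(x_j)\ne N^{0,0}_s(x_j)\},\qquad H[i,j]=\{x_i,x_j\}\cup(T_{x_{i+1}}\setminus T_{x_j}).
$$
The proof has four steps.

\medskip
I. Show that $\Gamma(a,t)$ is exponentially smaller than $P_{q,a}({\cal E})$.

II. Find an index near each end of the path for which $D_j$ is small.

III. Use Russo's formula to show that $P_{q,a}({\cal E})$ is not much larger than $d^{-k}$ on average.

IV. Choose $a$.

\mn
{\it Step I:} Let $J_s$ be the set of $j\in\{0,\ldots,k-1\}$ such that $D_j$ has no element $\le s$. If $i<j$ belong to $J_s$, then $N^{1,1}$ and $N^{0,0}$ agree on $H[i,j]$ up to time $s$. So $J_s$ is an interval. At $s=t-\ell$ it contains every index. On ${\cal E}$ it is empty at $s=t$, since a difference between $N^{b,1}$ and $N^{b,0}$ can reach $v$ only by passing through each $x_j$.

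Divide $W$ into at most $5L$ blocks of length at most $k/4$, and let $h=\lfloor k/(30L)\rfloor$. On ${\cal E}$ there is a block $(s,s']$ during which at least $k/(10L)$ indices $j\le k/2$ leave $J$. At most $2h$ elements of $J_s$ fail to satisfy $j\pm h\in J_s$. So there is a $j\le k/2$ such that $N^{1,1}$ and $N^{0,0}$ agree on $H[j-h,j+h]$ at time $s$, but differ at $x_j$ at some time in $(s,s']$.

Fix the block and $j$, and condition on ${\cal F}_s$. Apply Lemma \ref{forget} on $H[j-h,j+h]$, regarding $x_{j\pm h}$ as forced. The event just described has conditional probability at most $2kd^{-h/2}/(1-\lambda)$. Given ${\cal F}_s$, this event depends only on coins within distance $k/4$ of $x_j$, and none of these is deep. So the bound remains true if we also condition on all the deep coins. Summing over blocks and $j$, there is a $c_1>0$ such that for large $k$
$$
P_{q,a}({\cal E}\mid\hbox{deep coins})\le e^{-c_1k}.
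$$

Choose $\nu>1$ so that the hypotheses of Lemma \ref{cube} hold throughout ${\cal Q}$. On the event defining $\Gamma(a,t)$, every coin configuration between those with parameters $(a,a)$ and $(p,a)$ lies in ${\cal E}$, by monotonicity. Apply Lemma \ref{cube} conditionally on the deep coins. With $c_2=(\nu-1)c_1$, we get
\begin{equation}\label{gain}
\Gamma(a,t)\le E\bigl[P_{q,a}({\cal E}\mid\hbox{deep coins})^\nu\bigr]\le e^{-c_2k}P_{q,a}({\cal E}).
\end{equation}

\mn
{\it Step II:} Fix $\ep\in(0,1/4)$. We claim that for large $k$, with $P_{q,a}$-probability at least $1-d^{-2k}$,
\begin{equation}\label{thin}
\hbox{there are $0\le i\le\ep k$ and $(1-\ep)k\le j<k$ with }|D_i|\le\ep k,\ |D_j|\le\ep k.
\end{equation}
Choose $m\ge1$, independent of $k$, with $2Ld^{-m/4}\le(1-\sqrt\lambda)\ep/2$. Condition on ${\cal F}_{t-\ell}$. For $m\le j<k-m$, run two processes on $H[j-m,j+m]$ from $N_{t-\ell}$. In the first, $x_{j\pm m}$ are forced to 1 during $W$. In the second, they are forced to 0. These processes enclose $N^{0,0}$ and $N^{1,1}$ on this subtree.

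Let $Z_s$ be the sum of $\varphi_{x_j}(y)$ over the vertices $y$ at which they differ at time $s$. Then $Z_{t-\ell}=0$ and $|D_j|\le\sum_{s\in W}\sqrt{Z_s}$. By (\ref{super}) and (\ref{onestep}),
$$
E(Z_s\mid{\cal F}_{s-1})\le\lambda Z_{s-1}+2d^{-m/2}.
$$
Hence $EZ_s\le2/(1-\lambda)$ and $E(\sqrt{Z_s}\mid{\cal F}_{s-1})\le\sqrt{\lambda Z_{s-1}}+2d^{-m/4}$. Summing over $s$,
$$
(1-\sqrt\lambda)\sum_{s\in W}\sqrt{Z_s}\le2\ell d^{-m/4}+\sum_{s\in W}\Bigl(\sqrt{Z_s}-E(\sqrt{Z_s}\mid{\cal F}_{s-1})\Bigr).
$$
The last sum has mean 0 and variance at most $2\ell/(1-\lambda)$. By Chebyshev's inequality, $\sum_{s\in W}\sqrt{Z_s}>\ep k$ has probability at most $C/k$, where $C$ depends on $\ep$.

Indices spaced $2m+1$ apart give disjoint subtrees, so the corresponding events are conditionally independent. Each of the two ranges in (\ref{thin}) contains at least $\ep k/(4m)$ such indices. Thus (\ref{thin}) fails with probability at most $2(C/k)^{\ep k/(4m)}$, which is less than $d^{-2k}$ for large $k$.

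\mn
{\it Step III:} Take $i,j$ in the ranges of (\ref{thin}), a time $\tau\in W$, and sets $A,B\subset W$ of size at most $\ep k$. Put $y=x_{i+1}$. Obtain $N^+$ from $N$ by forcing $x_i$ to 0 at the times in $A$ and forcing $x_j$ to 1 at the times in $B$. Define $N^-$ in the same way, except that $x_j$ is forced to 0. Let
$$
E_A=E(i,j,\tau,A,B)=\{N^+_\tau(y)=1,\ N^-_\tau(y)=0\}.
$$

We first show that if ${\cal E}$ and (\ref{thin}) hold, then one of these events occurs. Let $b$ be as in the definition of ${\cal E}$. Let $\tau$ be the first time that $N^{b,1}$ and $N^{b,0}$ differ at $y$. Before time $\tau$ they also agree at $x_i$. Take
$$
A=\{s\in D_i:s<\tau,\ N^{b,1}_s(x_i)=0\},\qquad B=D_j.
$$
The new forcing occurs only at points where $N^{0,0}=0$ and $N^{1,1}=1$. Therefore $N^{0,0}\le N^\pm\le N^{1,1}$. It follows that at $x_j$ we have $N^+=N^{1,1}\ge N^{b,1}$ and $N^-=N^{0,0}\le N^{b,0}$ at all times up to $t$.

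The zeros forced at $x_i$ are zeros of $N^{b,1}$. So by induction on time, $N^+\ge N^{b,1}$ outside $T_{x_j}$, and $N^+_\tau(y)=1$. For $s<\tau$ we have $N^-_s(x_i)\le N^{b,0}_s(x_i)$: the two are equal if $s\notin D_i$, and otherwise this follows from the choice of $A$. So $N^-\le N^{b,0}$ on $T_y\setminus T_{x_j}$ up to time $\tau$, and $N^-_\tau(y)=0$, as required.

Next we bound $P_{q,a}(E_A)$ for fixed $(i,j,\tau,A,B)$. The event $E_A$ does not depend on the coins $\omega_s(x_i)$, $s\in A$. When these coins are all 0, it coincides with $E_\emptyset$. Hence
\begin{equation}\label{dropA}
P_{q,a}(E_A)\le(1-p)^{-|A|}P_{q,a}(E_\emptyset).
\end{equation}
Now let $A=\emptyset$. Let ${\cal H}$ be generated by the coins outside $T_{x_j}$, and put $\psi=P_{q,a}(N_\tau(y)=1\mid{\cal H})$. The argument for (\ref{dropA}), applied to the coins of $x_j$, gives
$$
P_{q,a}(N^-_\tau(y)=0\mid{\cal H})\le(1-p)^{-|B|}(1-\psi).
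$$
Consider also the event that the process on $T_{x_j}$ alone, started from all 1's, has value 1 at $x_j$ at all times in $B$. This event is increasing and independent of ${\cal H}$. By Lemma \ref{branch} and Harris' inequality it has probability at least $\alpha^{|B|}$. On this event $N^+=N$. A second use of Harris' inequality gives
$$
P_{q,a}(N^+_\tau(y)=1\mid{\cal H})\le\alpha^{-|B|}\psi.
$$
With $\beta=\min(\alpha,1-p)$, these three bounds yield
$$
P_{q,a}(E_A)\le\beta^{-2\ep k}E\min(\psi,1-\psi)\le2\beta^{-2\ep k}E[\psi(1-\psi)].
$$

By the Efron--Stein inequality, $E[\psi(1-\psi)]$ is at most $1/4$ times the expected number of coins in $T_{x_j}$ that are pivotal for $N_\tau(y)$. The process $N$ does not involve the chosen path. So this expected number is the same for each of the $d^{j-i-1}$ descendants of $y$ at depth $j$, and their subtrees are disjoint. By Russo's formula,
$$
E[\psi(1-\psi)]\le\frac{d^{-(j-i-1)}}4\Bigl(\frac\partial{\partial q}+\frac\partial{\partial a}\Bigr)P_{q,a}(N_\tau(y)=1).
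$$
Since probabilities lie in $[0,1]$, each of the two derivatives has average at most $1/\delta$ over ${\cal Q}$.

There are at most $k^2\ell(eL/\ep)^{2\ep k}$ choices of $(i,j,\tau,A,B)$, and $j-i\ge(1-2\ep)k$. Therefore
\begin{equation}\label{avg}
\frac1{\delta^2}\int_{\cal Q}P_{q,a}({\cal E})\,dq\,da\le d^{-2k}+\frac{k^2\ell d}{\delta}\Bigl(\frac{eLd}{\ep\beta}\Bigr)^{2\ep k}d^{-k}.
\end{equation}

\mn
{\it Step IV:} The constant $c_2$ does not depend on $\ep$. Choose $\ep$ so that $(eLd/(\ep\beta))^{2\ep}\le e^{c_2/4}$. By (\ref{gain}) and (\ref{avg}), for large $k$ and all $t\ge\ell$, the average of $\Gamma(a,t)$ over $a\in[p-4\delta,p-3\delta]$ is at most $d^{-k}e^{-c_2k/2}$.

For fixed $k$ and $a$, $\Gamma(a,t)$ converges as $t\to\infty$. To see this, shift time so that $W$ stays fixed and the starting time tends to $-\infty$. For both choices of parameters, the configuration just before $W$ decreases to a limit. The event defining $\Gamma$ depends on finitely many coordinates of these two configurations and on finitely many later $U$'s, so its indicator converges.

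By bounded convergence there is an $a$ with $\lim_t\Gamma(a,t)\le d^{-k}e^{-c_2k/2}$. Together with (\ref{trunc}), this proves the lemma for any positive $c<\min(c_2/2,\log d)$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{keypf}

Let $\ell=Lk$ as in Section \ref{distant}. Put $K_j=d^{-k}e^{-ck}$ for $j<\ell$ and $K_j=\lambda^j$ for $j\ge\ell$. Then
$$
rd^{k+1}\sum_{j\ge1}K_j\le rd\bigl(Lke^{-ck}+d^{-k}/(1-\lambda)\bigr).
$$
Fix $k$ so large that this is at most $1/4$ and Lemma \ref{far} applies. Take $a$ and $t_1\ge\ell$ from that lemma. By symmetry they do not depend on $u,v,z$.

\begin{proof}[Proof of (\ref{crude})]
Fix $u\sim v$ and a control $b$, and let $R,X$ be as in Section \ref{keys}. Let $w$ have depth $m$ and parent $w'$. Let $R^w$ be the process on $H(w',w)$ with parameter $a$, started from all 1's, with $w'$ forced by the control $(X_s(w'))_{s\ge0}$. The restriction of $X$ to $H(w',w)$ is the process with parameter $p$, started from $\sigma$, with this same control. So the event
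$$
B(w,s)=\{R^w_s(w)=1,\ X_s(w)=0\}\in{\cal F}_s
$$
has probability at most $h_s(w)$.

Define a process $Y$ on $H(u,v)$, with control $b$ at $u$, as follows. Its parameter is $p$ at depths at most $m-2$, and $a$ elsewhere. It starts from $\sigma$ at depths $0,\ldots,m-1$, and from 1 at larger depths. Each $w$ of depth $m$ is forced to 0 at time $s\ge0$ if $B(w,s)$ occurs. We claim that for all $s$,
$$
Y_s\le X_s\hbox{ at depths at most }m,\qquad Y_s\le R^w_s\hbox{ on each }T_w.
$$
This holds at time 0. Suppose it holds at time $s$. Monotonicity gives $Y_{s+1}\le X_{s+1}$ at depths less than $m$. It also gives $Y_{s+1}\le R^w_{s+1}$ on $T_w$, because $Y_s(w')\le X_s(w')=R^w_s(w')$ and both processes use parameter $a$ on $H(w',w)$. Finally, if $Y_{s+1}(w)=1$, then $R^w_{s+1}(w)=1$ and $B(w,s+1)$ fails, so $X_{s+1}(w)=1$. This proves the claim.

Let $Y^\circ$ have the same parameters and control as $Y$, but start from all 1's and have no forcing at depth $m$. Then $Y^\circ\ge R$, so
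$$
P(R_t(v)=1,\ X_t(v)=0)\le P(Y^\circ_t(v)\ne Y_t(v)).
$$
Lemma \ref{forget} bounds this by the right side of (\ref{crude}). The initial differences at depths less than $m$ account for the term $C_m\lambda^t$. The bound for $f_t$ has the same proof, with $\TT$ rooted at $v$ in place of $H(u,v)$.
\end{proof}

\begin{proof}[Proof of (\ref{sharp})]
Use the same construction with $m=k+2$, so that $Y$ has parameters $(p,a)$ in the sense of Section \ref{distant}. Obtain $Y'$ from $Y^\circ$ by forcing $w$ to 0 on $B(w,s)$ only for $t-\ell<s<t$. By Lemma \ref{forget},
\begin{equation}\label{old}
P(Y'_t(v)\ne Y_t(v))\le C\lambda^t+\sum_{j=\ell}^t\lambda^jS_{k+2}h_{t-j}(v).
\end{equation}
It remains to bound $P(R_t(v)=1,\ Y'_t(v)=0)$. Since $Y^\circ\ge R$, on this event some $B(w,s)$ with $t-\ell<s<t$ occurs. There are two cases.

Suppose first that all such $w$ descend from one vertex $z$ of depth $k$. Outside $T_z$, the process $Y'$ then dominates the process with parameters $(p,a)$ and $z$ forced to 0. Also, $R$ is dominated by the process with parameters $(a,a)$ and $z$ forced to 1. So $F_z(b,t)$ occurs. Apart from their controls, $B(w,s)$ depends only on the $U$'s in $H(w',w)\subset T_z\setminus\{z\}$, and $F_z(b,t)$ depends only on the $U$'s outside $T_z\setminus\{z\}$. By Lemmas \ref{product} and \ref{far},
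$$
P(B(w,s)\cap F_z(b,t))\le d^{-k}e^{-ck}h_s(w).
$$
Summing over $w$ and $s$ gives the terms of (\ref{sharp}) with coefficients $K_j$, $j<\ell$.

Otherwise, two events $B(w_1,s_1)$ and $B(w_2,s_2)$ occur with $w_1,w_2$ below different vertices of depth $k$. The subtrees $H(w_1',w_1)$ and $H(w_2',w_2)$ are disjoint. By Lemma \ref{product}, this has probability at most $h_{s_1}(w_1)h_{s_2}(w_2)$. Summing gives the quadratic term, and adding (\ref{old}) completes the proof.
\end{proof}

\begin{proof}[Proof of (\ref{warm})]
Take $\sigma=\sigma(T)$ to be ${\cal F}_0$-measurable, and fix $u\sim v$. Choose a maximizing control $b$ as a function of the finitely many relevant coordinates of $\sigma$. Lowering the parameter of $X$ from $p$ to $a$ can only increase $P(R_t(v)=1,X_t(v)=0)$, so we do this. Since $u$ is always forced, we may regard $R$ and $X$ as processes on all of $\TT$.

Fix $j<t$, and remove the forcing of $u$ at times up to $t-j$ in both processes. By Lemma \ref{forget}, this changes each value at $(v,t)$ with probability at most $\lambda^j/(1-\lambda)$. At time $t-j$ the modified processes are ordered, and have the laws of $\eta^{1,a}_{t-j}$ and $\eta^{1,a}_{T+t-j}$. If they agree at that time on the ball of radius $j$ around $v$, then they agree at $(v,t)$.

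Let $\pi_s=P(\eta^{1,a}_s(v)=1)$, which decreases to a limit $\pi_\infty$. Summing over the $r$ choices of $u$,
$$
Eh^{\sigma(T)}_t(v)\le r\Bigl(\frac{2\lambda^j}{1-\lambda}+r^{j+1}(\pi_{t-j}-\pi_\infty)\Bigr).
$$
The right side does not depend on $T$. Let $t\to\infty$ and then $j\to\infty$.
\end{proof}

\section*{References}
\frenchspacing

\mn
Boucheron, S., Lugosi, G., and Massart, P. (2013) {\it Concentration Inequalities.} Oxford U. Press

\mn
Chatterjee, S., and Durrett, R. (2013) A first order phase transition in the threshold $\theta\ge2$ contact process on random $r$-regular graphs and $r$-trees. {\it Stoch. Proc. Appl.} 123, 561--578. arXiv:1011.1567

\mn
De Gaspari, D. (2025) Fredrickson Andersen model and noisy majority vote process on nonamenable graphs. arXiv:2508.06935

\mn
Ding, J., and Huang, F. (2025) Non-ergodicity for the noisy majority vote process on trees. arXiv:2501.16202

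\mn
Fontes, L.R.G., and Schonmann, R.H. (2008) Threshold $\theta\ge2$ contact processes on homogeneous trees. {\it Probab. Theory Related Fields.} 141, 513--541

\mn
Friedman, J. (2008) A proof of Alon's second eigenvalue conjecture and related problems. {\it Mem. Amer. Math. Soc.} 195, no. 910

\mn
G\'acs, P. (2021) A new version of Toom's proof. arXiv:2105.05968

\mn
Grimmett, G. (1999) {\it Percolation.} Second edition. Springer, Berlin

\mn
Hoeffding, W. (1956) On the distribution of the number of successes in independent trials. {\it Ann. Math. Statist.} 27, 713--721

\mn
Kanoria, Y., and Montanari, A. (2011) Majority dynamics on trees and the dynamic cavity method. {\it Ann. Appl. Probab.} 21, 1694--1748

\mn
Lalley, S., and Su, W. (2017) Contact processes on random regular graphs. {\it Ann. Appl. Probab.} 27, 2061--2097

\mn
Mourrat, J.-C., and Valesin, D. (2016) Phase transition of the contact process on random regular graphs. {\it Electron. J. Probab.} 21, paper 31

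\mn
Nam, D. (2019) A discontinuous phase transition in the threshold-$\theta\ge2$ contact process on random graphs. arXiv:1907.05005

\end{document}
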